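\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\hl}{\widehat{\lambda}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{theoremb}{Theorem}
\renewcommand{\thetheoremb}{B}

\newenvironment{proof}{\textsc{Proof. }}{\hspace*{\fill}$\boxtimes$\par\medskip}

\begin{document}

\title{A short proof of Badziahin's bound for the uniform simultaneous
Diophantine exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Badziahin bounded the uniform simultaneous exponent $\hl_n(\xi)$ of a
transcendental real number $\xi$ in terms of Mahler's exponent
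$\omega_k(\xi)$. We give a short proof of his theorem in full. It goes
through the inequality
$1/\hl_n(\xi)\ge\min\{n-m,\,m+1+1/\lambda_m(\xi)\}$ for $n\ge 2m+1$, and
its only tools are the pigeonhole principle, B\'ezout's identity and
Gelfond's bound for the height of a factor of a polynomial.
\end{abstract}

{\footnotesize Math Subject Classification 2010: 11J13, 11J82}

\section{Introduction}

Let $\xi$ be a transcendental real number and $n$ a positive integer.
Consider the system
$$
1\le |x_0|\le Q,\qquad \max_{1\le i\le n}|x_0\xi^i-x_i|<Q^{-\lambda}
$$
in integers $x_0,\ldots,x_n$. The {\it simultaneous exponent}
$\lambda_n(\xi)$ is the supremum of those $\lambda$ for which it is soluble
for some arbitrarily large $Q$. Asking for solubility for every large $Q$
gives the {\it uniform simultaneous exponent} $\hl_n(\xi)$. The {\it dual
exponent} $\omega_n(\xi)$ is the supremum of those $\omega$ for which, for
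some arbitrarily large $Q$, there is $P\in\ZZ[T]$ with
$$
\deg P\le n,\qquad H(P)\le Q,\qquad 0<|P(\xi)|\le Q^{-\omega},
$$
where $H(P)$ is the largest absolute value of a coefficient of $P$.

Dirichlet's theorem gives $\hl_n(\xi)\ge 1/n$. Upper bounds go back to the
work of Davenport and Schmidt~\cite{DS} on approximation by algebraic
integers, where $\hl_n(\xi)\le 1/\lfloor n/2\rfloor$ is proved for $n\ge2$.
Laurent~\cite{La} replaced $\lfloor n/2\rfloor$ by $\lceil n/2\rceil$, and
Schleischitz~\cite{Sc} found a shorter proof of this refinement. Po\"els and
Roy~\cite{PR} reached $\hl_n(\xi)\le (n/2+a\sqrt n+1/3)^{-1}$ for $n\ge 2$,
with $a=(1-\log 2)/2$. All these bounds are asymptotic to $2/n$. The main
result of Badziahin's paper~\cite[Theorem~2]{Ba} shows that one can do much
better when a dual exponent of smaller index is not too large.

\begin{theoremb}\label{thb}
Let $\xi$ be a transcendental real number and $k$ a positive integer such
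that
$$
\delta_k:=\frac{k}{\omega_k(\xi)+1-k}\ge 1.
$$
If $2k+1\le n<2k+1+\delta_k$, then $\hl_n(\xi)\le 1/(n-k)$. If
$n\ge 2k+1+\delta_k$, then
$$
\hl_n(\xi)\le\min\left\{
\frac{1}{n-\left\lceil\frac{n-\delta_k-1}{2}\right\rceil},\
\frac{1}{\left\lfloor\frac{n-\delta_k-1}{2}\right\rfloor+1+\delta_k}
\right\}.
$$
\end{theoremb}

For instance, $\omega_k(\xi)=k$ implies $\hl_{3k+1}(\xi)\le 1/(2k+1)$, a
bound asymptotic to $3/(2n)$. The purpose of this paper is to give a simpler
proof of Theorem~\ref{thb}. We obtain it from the following inequality, in
which $1/\infty=0$.

\begin{theorem}\label{th1}
Let $\xi$ be a transcendental real number, and let $m\ge1$ and $n\ge 2m+1$
be integers. Then
\begin{equation}\label{main}
\frac{1}{\hl_n(\xi)}\ge
\min\left\{n-m,\ m+1+\frac{1}{\lambda_m(\xi)}\right\}.
\end{equation}
\end{theorem}

From~\cite[Section~5]{Ba} we keep the idea of showing that the shortest
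integer vector in the kernel of the Hankel matrix of one approximation also
lies in the kernel for the next one. Both of the main steps are done
differently.

\begin{itemize}
\item The Hankel matrices must have full rank. In~\cite{Ba} this is quoted
from Badziahin and Schleischitz~\cite[Lemma~3.1]{BS}. Their proof follows the
linear recurrence of least order satisfied by each minimal point, and rests
in turn on a bound for its coefficients in terms of
minors~\cite[Lemma~1]{La}. We need neither the least recurrence nor this
bound. We take a greatest common divisor with a single polynomial supplied by
the pigeonhole principle (Proposition~\ref{rank}).

\item To pass to the next approximation, \cite{Ba} applies Minkowski's second
theorem to a family of convex bodies, constructs $k+1$ independent auxiliary
polynomials and tunes their size. It then treats two cases, one of which
needs a bound on the growth of the minimal points. We observe instead that
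the image of the shortest vector under the next Hankel matrix is itself a
simultaneous approximation to $\xi,\ldots,\xi^m$, and is too good to be
non-zero. This is the single estimate~\eqref{key}, which covers both cases.
\end{itemize}

The estimate for Hankel minors and the transfer of a small linear relation to
a neighbouring approximation are due to Davenport and Schmidt~\cite{DS} and
Laurent~\cite{La}. Coprime polynomials were used to bound $\hl_n$
in~\cite{Sc}. Approximations in lower dimension were built from minimal
points, by means of determinants, by Roy~\cite{Ro} and by Po\"els and
Roy~\cite{PR}.

\medskip
{\bf Remark.} It is noted in~\cite{Ba}, without a detailed proof, that
$\delta_k$ may be replaced by a successive minima exponent
$\widehat\omega_{k,k+1}(\xi)$. By Mahler's duality this exponent equals
$1/\lambda_k(\xi)$, see~\cite[Section~1.1]{Sc}. So the statement of
Theorem~\ref{th1} is essentially anticipated there, and our contribution is
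the proof. The other theorems of~\cite{Ba} are not considered here.

\section{Notation}

The transcendental number $\xi$ and the integer $n$ are fixed. Constants
implied by $\ll$, $\gg$ and $O(\cdot)$ depend only on $\xi$, $n$ and the
fixed exponents, and $o(\cdot)$ refers to $t\to\infty$. For
$\vy=(y_0,\ldots,y_m)$ we put
$$
\|\vy\|:=\max_{0\le i\le m}|y_i|,\qquad
L(\vy):=\max_{1\le i\le m}|y_0\xi^i-y_i|.
$$

For each integer $t\ge1$, let $q_t$ be the least positive integer such that
each of $q_t\xi,\ldots,q_t\xi^n$ is within $1/t$ of an integer. It exists by
Dirichlet's theorem, and $q_t\le q_{t+1}$. If $0<\lambda<\hl_n(\xi)$, the
choice $Q=t^{1/\lambda}$ in the definition of $\hl_n(\xi)$ shows that
$q_t\le t^{1/\lambda}$ for large $t$. Hence
\begin{equation}\label{growth}
q_t=o(t^\theta)\quad\mbox{for every }\theta>1/\hl_n(\xi).
\end{equation}

Let $\ell_t$ be the linear form on the polynomials of degree at most $n$
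which sends $T^j$ to the integer nearest to $q_t\xi^j$, for $0\le j\le n$. It
takes integer values on integer polynomials, and
\begin{equation}\label{approx}
\ell_t(F)=q_tF(\xi)+O(H(F)/t).
\end{equation}
We record three consequences. Let $\deg(T^iF)\le n$. First,
\begin{equation}\label{shift}
|\ell_t(T^iF)-\xi^i\ell_t(F)|\ll H(F)/t.
\end{equation}
Next, if $\ell_t(F)=0$ then $|F(\xi)|\ll H(F)/(tq_t)$.
Using~\eqref{approx} again, we get for $t\ge2$ and $s\in\{t-1,t,t+1\}$ that
\begin{equation}\label{transfer}
\ell_t(F)=0\quad\Longrightarrow\quad
|\ell_s(T^iF)|\ll\left(1+\frac{q_s}{q_t}\right)\frac{H(F)}{t}.
\end{equation}
Finally, the same bound for $|F(\xi)|$ and the transcendence of $\xi$ show
that
\begin{equation}\label{trans}
F\in\QQ[T],\quad \ell_t(F)=0\mbox{ for infinitely many }t
\quad\Longrightarrow\quad F=0.
\end{equation}

\section{Preparatory results}

We quote the classical inequality of Gelfond~\cite[Lemma~A.3]{Bu}: if $G$
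divides a non-zero polynomial $P$ in $\ZZ[T]$ and $\deg P\le n$, then
$H(G)\le c(n)H(P)$, with $c(n)$ depending only on $n$. We also use a well
known weak form of Siegel's lemma (see~\cite{BV} for a sharper one), which
needs only the pigeonhole principle.

\begin{lemma}\label{siegel}
Let $r,s\ge1$, let $M$ be an integer $r\times(r+s)$ matrix of rank $r$, and
let $\Delta$ be the largest absolute value of its $r\times r$ minors. Then
$M\va=\mathbf0$ for some non-zero integer vector $\va$ with
$\|\va\|\le s\Delta^{1/s}$.
\end{lemma}

\begin{proof}
Order the columns so that $M=(B\mid C)$ with $|\det B|=\Delta$. By Cramer's
rule, the entries of $B^{-1}C$ lie in $[-1,1]$. The cube
$[0,\Delta^{1/s}]^s$ contains more than $\Delta$ integer points, while
$\ZZ^r/B\ZZ^r$ has $\Delta$ elements. So the difference $\vv$ of some two
distinct such points satisfies $C\vv\in B\ZZ^r$. Take
$\va=(-B^{-1}C\vv,\vv)$.
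\end{proof}

For an integer $m$ with $1\le m\le n/2$, put $d:=n-m$ and consider the Hankel
matrix
$$
M_t:=\big(\ell_t(T^{i+j})\big)_{0\le i\le m,\ 0\le j\le d}.
$$
The next statement is the counterpart of~\cite[Lemma~3.1]{BS}.

\begin{proposition}\label{rank}
If $q_t=o(t^{d+1})$, then $M_t$ has rank $m+1$ for all large $t$.
\end{proposition}

\begin{proof}
The left kernel of $M_t$ is the vector space
$$
K_t:=\{R\in\QQ[T]:\ \deg R\le m,\ \ \ell_t(VR)=0\mbox{ whenever }
\deg V\le d\}.
$$
It is enough to show that $K_t\subseteq K_{t-1}$ for all large $t$. Indeed, a
descending chain of finite-dimensional spaces is eventually constant, and
by~\eqref{trans} its final term is $\{0\}$.

Lemma~\ref{siegel}, applied to the row $(\ell_t(1),\ldots,\ell_t(T^{d+1}))$,
gives a non-zero $P\in\ZZ[T]$ with
$$
\deg P\le d+1,\qquad \ell_t(P)=0,\qquad H(P)\ll q_t^{1/(d+1)}=o(t).
$$
For large $t$ it has the following property.
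\begin{itemize}
\item[$(*)$] If $G$ divides $P$ in $\ZZ[T]$ and $\ell_t(G)=0$, then both
$\ell_t$ and $\ell_{t-1}$ vanish on all multiples of $G$ of degree at most
$n$.
\end{itemize}
This is because, by~\eqref{transfer} and Gelfond's inequality, the integers
$\ell_t(T^iG)$ and $\ell_{t-1}(T^iG)$ are $O(H(P)/t)=o(1)$.

Now let $R\in K_t$, and let $G$ be the greatest common divisor of $P$ and
$R$, scaled to be a primitive integer polynomial. It divides $P$ in $\ZZ[T]$
by Gauss's lemma. Write $G=UP+VR$ with $U,V\in\QQ[T]$. Reducing $V$ modulo
$P$, we may assume that $\deg V\le d$. Then $VR$, and hence $UP$, has degree
at most $n$. We have $\ell_t(VR)=0$ since $R\in K_t$, and $\ell_t(UP)=0$ by
$(*)$ applied to $P$ itself. Thus $\ell_t(G)=0$. By $(*)$, the form
$\ell_{t-1}$ vanishes on the multiples of $G$ of degree at most $n$, and so
on those of $R$. Therefore $R\in K_{t-1}$.
\end{proof}

\section{Relation between $\hl_n$ and $\lambda_m$}

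In this section we prove Theorem~\ref{th1}. Suppose that~\eqref{main} fails.
If $1/\hl_n(\xi)<m+1$, put $\delta=0$. Otherwise choose $\delta>0$ so that
$m+1+\delta$ lies strictly between the two sides of~\eqref{main}. With either
choice, using~\eqref{growth}, we have
\begin{equation}\label{delta}
1+\delta\le n-2m,\qquad q_t=o(t^{m+1+\delta}).
\end{equation}
Moreover,
\begin{equation}\label{lower}
\|\vy\|\,L(\vy)^\delta\gg1\quad\mbox{for all non-zero }\vy\in\ZZ^{m+1}.
\end{equation}
This is trivial for $\delta=0$. For $\delta>0$ we have
$1/\delta>\lambda_m(\xi)$, so $L(\vy)\ge|y_0|^{-1/\delta}$ when $|y_0|$ is
large, while $L(\vy)\gg1$ for bounded $|y_0|$ because $\xi$ is irrational.

By~\eqref{delta} we have $q_t=o(t^d)$, so Proposition~\ref{rank} shows that
$M_t$ has rank $m+1$ for large $t$. The entries of its row $0$ are $O(q_t)$.
After $\xi^i$ times this row is subtracted from row $i$, for $1\le i\le m$,
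all the other entries are $O(1/t)$ by~\eqref{shift}. Hence the minors of
$M_t$ of order $m+1$ are $O(q_tt^{-m})$.

Identify integer vectors in the right kernel of $M_t$ with polynomials
$P\in\ZZ[T]$ such that
$$
\deg P\le d,\qquad \ell_t(P)=\ell_t(TP)=\cdots=\ell_t(T^mP)=0.
$$
Let $P_t$ be a non-zero such polynomial of least height, and put
$A_t:=H(P_t)\ge1$. From~\eqref{delta} and Lemma~\ref{siegel}, with $r=m+1$
and $s=n-2m$, we get
\begin{equation}\label{height}
A_t^{1+\delta}\le A_t^{n-2m}\ll q_tt^{-m}.
\end{equation}

Consider the image of $P_t$ under $M_{t+1}$, which is the integer vector
$$
\vy:=\big(\ell_{t+1}(P_t),\ \ell_{t+1}(TP_t),\ \ldots,\
\ell_{t+1}(T^mP_t)\big).
$$
We have $\|\vy\|\ll (q_{t+1}/q_t)A_t/t$ by~\eqref{transfer}, and
$L(\vy)\ll A_t/t$ by~\eqref{shift}. Therefore
\begin{equation}\label{key}
\|\vy\|\,L(\vy)^\delta\ \ll\
\frac{q_{t+1}}{q_t}\left(\frac{A_t}{t}\right)^{1+\delta}
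\ \stackrel{\eqref{height}}{\ll}\ \frac{q_{t+1}}{t^{m+1+\delta}}
\ \stackrel{\eqref{delta}}{=}\ o(1).
\end{equation}
In view of~\eqref{lower}, this forces $\vy=\mathbf0$ for all large $t$. Then
$P_t$ lies in the kernel of $M_{t+1}$, and so $A_{t+1}\le A_t$. The heights
$A_t$ are thus bounded, and one non-zero polynomial occurs as $P_t$ for
infinitely many $t$. This contradicts~\eqref{trans} and proves
Theorem~\ref{th1}.\hspace*{\fill}$\boxtimes$

\section{Relation between $\hl_n$ and $\omega_k$}

To deduce Theorem~\ref{thb} we need one half of Khintchine's transference
principle~\cite{Kh}. We include the standard proof.

\begin{lemma}\label{khin}
For every $k\ge1$ one has $\omega_k(\xi)\ge k\lambda_k(\xi)+k-1$.
\end{lemma}

\begin{proof}
Let $0<\lambda<\lambda_k(\xi)$. There are $\vy\in\ZZ^{k+1}$ with arbitrarily
large $y_0$ and $L(\vy)\le y_0^{-\lambda}$. Put $Y=y_0^{1/k}$.
Lemma~\ref{siegel} gives a non-zero integer polynomial
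$F=\sum_{i=0}^k a_iT^i$ with $\sum a_iy_i=0$ and $H(F)\ll Y$. Since
$y_0F(\xi)=\sum a_i(y_0\xi^i-y_i)$, we obtain
$0<|F(\xi)|\ll Y^{-(k\lambda+k-1)}$. Hence $\omega_k(\xi)\ge k\lambda+k-1$.
\end{proof}

For $m\ge k$ the lemma gives $\lambda_m(\xi)\le\lambda_k(\xi)\le1/\delta_k$.
Put $\mu:=(n-\delta_k-1)/2$. By Theorem~\ref{th1}, every integer $m$ with
$k\le m\le(n-1)/2$ satisfies
$$
\frac{1}{\hl_n(\xi)}\ge\min\{n-m,\ m+1+\delta_k\}=
\begin{cases}
n-m&\mbox{if }m\ge\mu,\\
m+1+\delta_k&\mbox{if }m\le\mu.
\end{cases}
$$
If $2k+1\le n<2k+1+\delta_k$, then $\mu<k\le(n-1)/2$, and $m=k$ gives the
first assertion of Theorem~\ref{thb}. If $n\ge2k+1+\delta_k$, then $\mu\ge k$,
while $\delta_k\ge1$ gives $\mu\le(n-2)/2$. Hence
$k\le\lfloor\mu\rfloor\le\lceil\mu\rceil\le(n-1)/2$. The choices
$m=\lceil\mu\rceil$ and $m=\lfloor\mu\rfloor$ give the two bounds in the
second assertion. This completes the proof of
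Theorem~\ref{thb}.\hspace*{\fill}$\boxtimes$

\end{document}
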